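\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Determination of a domain by its edge states]{On the determination
of a domain by its magnetic edge states}
\author{Claude}
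\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann realization of $(h\mathbf D-\mathbf A)^2$ with a
constant magnetic field in a planar domain. We prove that the energies of
the low-lying edge states, known up to $o(h^2)$ as $h\to0$, determine the
domain among all smooth domains if its boundary is real-analytic, or smooth
and generic. Neither symmetry nor convexity is assumed.

Some assumption on the boundary is needed: we construct two non-congruent
smooth convex domains for which these energies agree up to
$\cO(h^\infty)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\R^2$ be the interior or the exterior of a smooth Jordan
curve, and let
\begin{equation*}
  P_h:=(h\mathbf D-\mathbf A)^2\quad\text{in }L_2(\Omega),
  \qquad \mathbf D=-i\nabla,\quad \curl\mathbf A=1,
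\end{equation*}
with Neumann boundary conditions. For small $h$ the spectrum of $P_h$ begins
near $h\Theta_0$, where $\Theta_0=0.59\ldots$, well below the lowest Landau
level $h$. The corresponding eigenfunctions live near the boundary and are
called edge states. Frank \cite[Theorem 1.2]{Fr} proved that the number of
eigenvalues near $h\Theta_0$ satisfies, for every $E\in\R$,
\begin{equation}\label{eq:frank}
  \lim_{h\to0}h^{1/4}N(h\Theta_0+h^{3/2}\cC_1E,P_h)
  =\frac1{\pi\sqrt{3|\xi_0|}}\int_{\partial\Omega}(\kappa+E)_+^{1/2}\,ds.
\end{equation}
Here $\kappa$ is the curvature, and $\xi_0$, $\cC_1$ are universal constants
recalled in Subsection~\ref{sec:ode}.

Thus the edge states feel the geometry of the boundary. However,
\eqref{eq:frank} contains only the distribution function of $\kappa$, which
is very far from determining $\Omega$. Our aim is to decide whether the edge
states determine the domain itself.

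This is a magnetic version of the question of Kac \cite{Ka}. For the
Laplacian without a field the answer is negative for polygons \cite{GWW}.
Positive results are known for certain analytic domains with a symmetry
\cite{Ze} and for nearly circular ellipses \cite{HeZe}. Our problem differs
from that of Kac in two ways. The field strength varies, so we are given a
family of spectra. On the other hand, we use only the bottom of each
spectrum, and only approximately.

The direct problem has been studied in detail because of its role in surface
superconductivity; see \cite{FoHe2}. The influence of the curvature on the
lowest eigenvalue was established in \cite{HeMo}. Complete expansions of
each fixed eigenvalue, for a unique non-degenerate maximum of $\kappa$, are
due to \cite{FoHe1}, and tunneling between two maxima is treated in
\cite{BHR}. The most accurate description of all edge states that we know of
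is that of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}, which has
an error $\cO(h^2)$. We shall see that the information needed to pass from
the distribution of $\kappa$ to $\kappa$ itself is contained precisely in
the terms of order $h^2$.

\subsection{Main results}\label{sec:main}

Throughout, a \emph{domain} is the interior or the exterior of a $C^\infty$
Jordan curve, and $\mathbf A\in C^\infty(\overline\Omega,\R^2)$. The
operator $P_h$ is defined by the form
$q_h[u]:=\int_\Omega|(h\mathbf D-\mathbf A)u|^2\,dx$ on its maximal domain.
Its spectrum below $h$ is discrete. We write
$\lambda_1(h)\le\lambda_2(h)\le\ldots$ for its min-max values, and
$N(\lambda,T)$ for the number of eigenvalues of an operator $T$ below
$\lambda$. Quantities belonging to a second domain $\tilde\Omega$ carry a
tilde. We compare the edge states of two domains by means of
\begin{equation*}
  d_h(\kappa_0):=\sup\big\{|\lambda_n(h)-\tilde\lambda_n(h)|:\
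  \min\{\lambda_n(h),\tilde\lambda_n(h)\}\le h\Theta_0+h^{3/2}\kappa_0\big\},
\end{equation*}
with $\sup\emptyset=0$.

Let $\cL:=|\partial\Omega|$ and regard $V:=-\kappa$ as a function of arc
length on $\R/\cL\Z$. The sign of $\kappa$ is such that $\kappa\ge0$ for
convex $\Omega$. For $E<\max V$ we call the components $I$ of $\{V<E\}$ the
\emph{wells} at level $E$. If the endpoints of $I$ are not critical points
of $V$, its action and its period are
\begin{equation*}
  S_I(E):=2\int_I(E-V)^{1/2}\,ds,\qquad T_I(E):=\int_I(E-V)^{-1/2}\,ds.
\end{equation*}
When $E$ varies, $I$ is understood to vary with it, so that $T_I=S_I'$. We
call $\partial\Omega$ \emph{generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] At each critical point of $\kappa$ one has $\kappa''\ne0$ and
$\kappa'''\ne0$, and different critical points have different values.
\item[(G2)] The map $s\mapsto(\kappa(s),\kappa'(s)^2,\kappa''(s))$ is
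injective on $\R/\cL\Z$.
\item[(G3)] Two different wells at the same level, with non-critical
endpoints, never have both the same action and the same period.
\end{enumerate}
We show in Subsection~\ref{sec:generic} that these conditions hold for a
residual set of curves in the $C^\infty$ topology. Our main result is the
following.

\begin{theorem}\label{main1}
Assume that $\partial\Omega$ is real-analytic or generic, and let
$\tilde\Omega$ be an arbitrary domain. If
\begin{equation}\label{eq:iso}
  d_h(\kappa_0)=o(h^2)\quad\text{as }h\to0,
  \qquad\text{for every }\kappa_0\in\R,
\end{equation}
then $\tilde\Omega$ is congruent to $\Omega$.
\end{theorem}

In terms of the field strength $b=h^{-1}$, assumption \eqref{eq:iso} says
that the eigenvalues of $(\mathbf D-b\mathbf A)^2$ below
$\Theta_0b+\kappa_0b^{1/2}$ agree up to an error which tends to zero as
$b\to\infty$. In the analytic case there is no non-degeneracy condition of
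any kind. In both cases the competitor $\tilde\Omega$ is only assumed to be
smooth.

Our second result shows that the assumption on $\Omega$ cannot be omitted,
even if $o(h^2)$ is replaced by $\cO(h^\infty)$.

\begin{theorem}\label{main2}
There are two non-congruent bounded domains $\Omega$, $\tilde\Omega$ with
positive curvature, arbitrarily close to the unit disk in the $C^\infty$
topology, such that $d_h(\kappa_0)=\cO(h^\infty)$ for every $\kappa_0\in\R$.
\end{theorem}

We do not know whether the exact spectra for all $h$ determine every smooth
domain.

Theorem~\ref{main1} is based on a refinement of \eqref{eq:frank} which
locates the individual jumps of the counting function. Put
\begin{equation*}
  \hbar:=(3|\xi_0|)^{1/2}h^{1/4},\qquad
  \cN_h(E):=N(h\Theta_0+h^{3/2}\cC_1E,P_h).
\end{equation*}

\begin{theorem}\label{main3}
There is a universal real polynomial $W_0$ in two variables such that
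\begin{equation}\label{eq:count}
  \cN_h(E)=\sum_I\left\lfloor\frac{S_I(E)+\hbar^2R_I(E)}{2\pi\hbar}
  +\frac12+\cO(\hbar^2)\right\rfloor,
\end{equation}
uniformly for $E$ in compact sets of regular values of $V$ below $\max V$.
The sum is over the wells at level $E$, and
\begin{equation}\label{eq:R}
  R_I(E):=-\frac16J_I''(E)-\int_I\frac{W_0(V,E)}{(E-V)^{1/2}}\,ds,
  \qquad J_I(E):=\frac12\int_I\frac{V'^2}{(E-V)^{1/2}}\,ds.
\end{equation}
\end{theorem}

\begin{remark}
If $\Omega$ is bounded, then in Theorem~\ref{main1} one may allow
$\tilde\Omega$ to be any bounded, connected, smooth open set. Indeed,
\eqref{eq:frank} remains valid for such sets \cite[Remark 1.3]{Fr}. It
determines $\int\tilde\kappa\,ds$, and therefore the number of holes.
\end{remark}

\subsection{Outline of the paper}

In Section~\ref{sec:number} we compare $\cN_h(E)$, to any order in $h$, with
the counting function of a second order operator on the boundary. The formal
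part of this reduction is in the spirit of \cite{FoHe1}. It is made rigorous
by a commutator estimate which requires only a rough localization of the
eigenfunctions. Theorem~\ref{main3} then follows from the Bohr--Sommerfeld
rule.

Theorem~\ref{main1} is proved in Section~\ref{sec:inverse}. The idea of
recovering the two sides of a well from the first two terms of the
Bohr--Sommerfeld rule by Abel inversion is due to Colin de Verdi\`ere
\cite{CV2}; see also \cite{Gu,GuWa}. For Schr\"odinger operators on the line
he also treats several wells, under conditions similar to (G1)--(G3) and
from the spectrum modulo $o(\hbar^4)$. We have to allow for repeated
critical values, for wells with identical periods and for an arbitrary
competitor, and our data are known only modulo $o(\hbar^2)$. We separate the
wells by choosing resonant values of $\hbar$, and we propagate the
congruence of the two boundaries from one level to the next.

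Theorem~\ref{main2} is proved in Section~\ref{sec:example}, by means of a
trace identity in $SL_2(\C)$ from the work of Horowitz \cite{Ho}. Potentials
on the line with the same spectrum modulo $\cO(\hbar^\infty)$ were obtained
by a different construction in \cite{CV2,GuHe}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary material}

\subsection{The de Gennes operator}\label{sec:ode}

Let $\mu(\xi)$ be the lowest eigenvalue of $-\partial_\tau^2+(\xi+\tau)^2$
in $L_2(\R_+)$ with a Neumann condition. We use the following facts; see
\cite[Subsection 2.1]{Fr} and \cite[Chapter 3]{FoHe2}. The function $\mu$
has a unique minimum $\Theta_0=\mu(\xi_0)<1$, with $\xi_0<0$, and
$\cC_1:=\mu''(\xi_0)/(6|\xi_0|)>0$. Moreover,
\begin{equation*}
  \mu(\xi)-\Theta_0\ge c\min\{(\xi-\xi_0)^2,1\},
\end{equation*}
and the second eigenvalue is larger than $1$ for all $\xi$. The positive
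normalized ground state $f_\xi$ depends smoothly on $\xi$.

We put $f:=f_{\xi_0}$ and $L_0:=-\partial_\tau^2+(\xi_0+\tau)^2$. The
function $f$ is a Schwartz function, and the inverse of $L_0-\Theta_0$ on
$f^\perp$ preserves Schwartz functions. Finally, one has
\begin{equation}\label{eq:moments}
  \big(f,(\xi_0+\tau)f\big)=0,\qquad (f,Mf)=\cC_1,
\end{equation}
where $M:=-\partial_\tau-2\tau(\xi_0+\tau)^2+\tau^2(\xi_0+\tau)$. The second
identity is the computation of the curvature correction in
\cite[Section 11]{HeMo}; compare \cite[Lemma 4.3]{Fr}.

\subsection{Boundary coordinates}\label{sec:coord}

Let $\gamma$ parametrize $\partial\Omega$ by arc length, with $\Omega$ to
the left, and let $\nu$ be the interior normal. In the coordinates
$x=\gamma(s)+t\nu(s)$, $0\le t<t_0$, the area element is
$(1+tV)\,ds\,dt$. We choose $t_0$ so that $t_0|V|\le1/2$. There is a real
function $\phi$ on this collar such that
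\begin{equation*}
  \mathbf A\cdot dx-d\phi=(c_0-t-Vt^2/2)\,ds,\qquad
  c_0:=\cL^{-1}\oint_{\partial\Omega}\mathbf A\cdot dx.
\end{equation*}
For bounded $\Omega$ one has $c_0=|\Omega|/\cL$. We put
\begin{equation*}
  \eps:=h^{1/4},\qquad \omega:=(3|\xi_0|)^{1/2},\qquad \hbar=\omega\eps,
\end{equation*}
and we introduce in $L_2(\R/\cL\Z)$ the operator
\begin{equation}\label{eq:p}
  p:=\hbar D_s-\theta,\qquad
  \theta:=\omega\eps^{-1}(\xi_0+c_0h^{-1/2}).
\end{equation}
Under the substitution $u=h^{-1/4}e^{i\phi/h}v(s,\tau)$, $\tau=h^{-1/2}t$,
the measure $|u|^2dx$ becomes $|v|^2a\,ds\,d\tau$, and $h^{-1}P_h$ becomes
\begin{equation}\label{eq:L}
  L=-a^{-1}\partial_\tau a\,\partial_\tau+a^{-1}Xa^{-1}X,
\end{equation}
with the boundary condition $\partial_\tau v(s,0)=0$. Here
\begin{equation*}
  a:=1+\eps^2\tau V,\qquad
  X:=\xi_0+\tau+\eps\omega^{-1}p+\eps^2\tau^2V/2.
\end{equation*}
We fix a smooth function $\zeta$ of $t$, equal to $1$ near $0$ and supported
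in $[0,t_0)$. It is convenient to work with the operator
\begin{equation*}
  \cA:=(\cC_1h^{3/2})^{-1}(P_h-h\Theta_0),
\end{equation*}
for which $\cN_h(E)=N(E,\cA)$.

\subsection{Localization of the edge states}

\begin{lemma}\label{local}
Let $E_1\in\R$ and $\cE:=\ran\mathbf 1(\cA\le E_1)$. For $u\in\cE$ with
$\|u\|=1$, let $v$ correspond to $\zeta u$ as above, and put
$\psi(s):=\int_0^\infty v(s,\tau)f(\tau)\,d\tau$. There is a constant $C$
such that, for small $h$, all such $u$ and all $1\le m\le\eps^{-1}$,
\begin{equation*}
  \|\psi\|\ge1-C\eps,\qquad \|\mathbf 1(|p|>m)\psi\|\le C/m.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w_k:=(h^{-1/2}\min\{\dist(x,\partial\Omega),t_0\})^k$, and let $m_k$ be
the maximum of $\|w_ku\|$ over the normalized $u\in\cE$. Thus $m_0=1$.
Functions which vanish on $\partial\Omega$ satisfy
$q_h[\,\cdot\,]\ge h\|\cdot\|^2$. Hence the IMS formula gives, for $k\ge1$,
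\begin{equation*}
  h\|w_ku\|^2\le q_h[w_ku]\le\re(w_ku,w_kP_hu)+k^2h\|w_{k-1}u\|^2.
\end{equation*}
For small $h$ the operator $P_h$ maps $\cE$ into itself with norm at most
$h(1+\Theta_0)/2$. Choosing a maximizing $u$, we obtain
$(1-\Theta_0)m_k^2\le2k^2m_{k-1}^2$. So each $m_k$ is bounded uniformly in
$h$. Inserting this into the same inequality, we find
\begin{equation*}
  \|w_ku\|+h^{-1/2}\|w_k(h\mathbf D-\mathbf A)u\|\le C_k.
\end{equation*}
It follows that the cut-off $\zeta$ changes $\|u\|$ and $q_h[u]$ by
$\cO(h^\infty)$. It also follows that omitting the terms containing $V$ from
$a$ and $X$ changes $\|v\|^2$ and the form of $L$ by $\cO(\eps^2)$. With
norms in $L_2(ds\,d\tau)$ we conclude that $\|v\|=1+\cO(\eps^2)$ and
\begin{equation*}
  \|\partial_\tau v\|^2+\|(\xi_0+\tau+\eps\omega^{-1}p)v\|^2
  -\Theta_0\|v\|^2\le C\eps^2.
\end{equation*}
We expand $v$ in eigenfunctions of $p$, with eigenvalues $\sigma$ and
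coefficients $v_\sigma\in L_2(\R_+)$. Let $v_\sigma^\perp$ be the part of
$v_\sigma$ orthogonal to $f_{\xi_0+\eps\sigma/\omega}$. By
Subsection~\ref{sec:ode},
\begin{equation*}
  \sum_\sigma\big(\min\{\eps^2\sigma^2,1\}\|v_\sigma\|^2
  +\|v_\sigma^\perp\|^2\big)\le C\eps^2.
\end{equation*}
This gives the second assertion. Since
$\|f_{\xi_0+\eps\sigma/\omega}-f\|\le C\min\{\eps|\sigma|,1\}$, it also gives
$\|v-f\psi\|\le C\eps$, which implies the first one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The number of edge states}\label{sec:number}

The following proposition is the basis of all three theorems.

\begin{proposition}\label{hill}
For every integer $r\ge3$ there are universal real polynomials $g$ and $W$
in $\hbar$, $E$, $V$ and finitely many derivatives of $V$, such that the
operator
\begin{equation*}
  H_E:=(p-\hbar g)^2+V+\hbar^2W\qquad\text{in }L_2(\R/\cL\Z)
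\end{equation*}
satisfies
\begin{equation}\label{eq:hill}
  N(E-C\hbar^r,H_E)\le\cN_h(E)\le N(E+C\hbar^r,H_E)
\end{equation}
for small $h$, uniformly for $E$ in compact sets. At $\hbar=0$ the
polynomial $W$ reduces to a polynomial $W_0(V,E)$, which contains no
derivative of $V$ and does not depend on $r$.
\end{proposition}

We denote by $\Op$ the semi-classical Weyl quantization of symbols which are
periodic in $s$, with the dual variable $\sigma$ corresponding to $p$. The
symbol of a product is denoted by $\#$. We use the standard calculus
\cite[Chapters 7 and 8]{DiSj}. Its estimates are uniform in $\theta$, which
is merely a Floquet parameter.

\subsection{The formal reduction}\label{sec:formal}

For the moment we treat $p$ and $V$ as the generators of a free real
algebra. We give them the weights $1$ and $2$, respectively, and we let $*$
be the involution which reverses words. Expanding \eqref{eq:L} we get
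$L=\sum_j\eps^jL_j$. Here $L_j$ is a combination of words of weight $j$,
whose coefficients are real differential operators in $\tau$ with polynomial
coefficients. In particular,
\begin{equation*}
  L_1=2\omega^{-1}(\xi_0+\tau)p,\qquad L_2=\omega^{-2}p^2+VM.
\end{equation*}
We solve the equation
\begin{equation}\label{eq:formal}
  LU=U\Lambda,\qquad U=f+\sum_{j\ge1}\eps^jU_j,\qquad
  \Lambda=\Theta_0+\sum_{j\ge1}\eps^j\Lambda_j,
\end{equation}
where $U_j$ and $\Lambda_j$ are combinations of words of weight $j$. The
coefficients of $\Lambda_j$ are to be real numbers, and those of $U_j$ real
Schwartz functions of $\tau$ which satisfy the Neumann condition. At order
$j$ the equation reads
\begin{equation*}
  (L_0-\Theta_0)U_j=f\Lambda_j+\sum_{i=1}^{j-1}U_{j-i}\Lambda_i
  -\sum_{i=1}^jL_iU_{j-i}.
\end{equation*}
We choose $\Lambda_j$ so that the right side is orthogonal to $f$, and then
solve for $U_j\perp f$. By \eqref{eq:moments} one has $\Lambda_1=0$. The
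coefficient of $p^2$ in $\Lambda_2$ is $\omega^{-2}\mu''(\xi_0)/2=\cC_1$ by
second order perturbation theory, and that of $V$ is $(f,Mf)$. Hence
\begin{equation*}
  \Lambda_2=\cC_1(p^2+V).
\end{equation*}

Next we make $\Lambda$ symmetric. The series
$Q:=\int_0^\infty U^*aU\,d\tau=1+\cO(\eps)$ is invariant under $*$, and so is
\begin{equation*}
  Q\Lambda=\int_0^\infty\big((\partial_\tau U)^*a\,\partial_\tau U
  +(XU)^*a^{-1}XU\big)\,d\tau.
\end{equation*}
We replace $U$ by $UQ^{-1/2}$ and $\Lambda$ by $Q^{1/2}\Lambda Q^{-1/2}$.
This preserves \eqref{eq:formal}, the weights, and the terms $\Lambda_1$ and
$\Lambda_2$. Now $\Lambda^*=\Lambda$.

We return to the operators $p$ and $V$. The series
$(\cC_1\eps^2)^{-1}(\Lambda-\Theta_0)$ has a real formal Weyl symbol
\begin{equation*}
  k=\sigma^2+V+\sum_{j\ge1}\hbar^jk_j,
\end{equation*}
where the $k_j$ are universal polynomials in $\sigma,V,V',\ldots$ The term
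$\Lambda_3$ is a combination of $p^3$ and $pV+Vp$, whose symbols are exactly
$\sigma^3$ and $2V\sigma$. The term $\Lambda_4$ contributes to $k_2$ only
through its principal symbol. Therefore
\begin{equation}\label{eq:k12}
  k_1=c_1\sigma^3+c_2V\sigma,\qquad
  k_2=c_3\sigma^4+c_4V\sigma^2+c_5V^2
\end{equation}
with real constants $c_j$, whose values will not matter.

Finally, we remove the higher powers of $\sigma$. Let $F:=\sigma^2+V-E$. We
determine real polynomials $\rho_j$ in $\sigma,E,V,V',\ldots$ such that
$\rho=1+\sum_{j\ge1}\hbar^j\rho_j$ satisfies
\begin{equation}\label{eq:division}
  \rho\,\#\,(k-E)\,\#\,\rho=F+\sum_{j\ge1}\hbar^j(\alpha_j\sigma+\beta_j),
\end{equation}
with $\alpha_j$, $\beta_j$ independent of $\sigma$. The coefficient of
$\hbar^j$ on the left is $2\rho_jF$ plus a real polynomial determined by
$\rho_1,\ldots,\rho_{j-1}$. So $\rho_j$, $\alpha_j$ and $\beta_j$ are
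obtained by division by $F$, which is a monic polynomial in $\sigma$.

The first order corrections in the symmetric product \eqref{eq:division}
cancel, and $\rho-1=\cO(\hbar)$. Hence the left side equals
$\rho^2(k-E)+\cO(\hbar^3)$. By \eqref{eq:k12} it follows that $\beta_1=0$
and that $\alpha_1$, $\alpha_2$, $\beta_2$ depend only on $V$ and $E$. We
define
\begin{equation*}
  g:=-\frac12\sum_{j=1}^{r-1}\hbar^{j-1}\alpha_j,\qquad
  W:=\sum_{j=2}^{r-1}\hbar^{j-2}\beta_j-g^2.
\end{equation*}
Then the symbol of $H_E-E$ is the right side of \eqref{eq:division},
truncated at $j=r-1$, and $W_0=\beta_2-\alpha_1^2/4$ is as claimed.

\subsection{Proof of Proposition \ref{hill}}

Let $E$ vary in a compact subset of $(-\infty,E_1-1)$. Let $E_2>E_1$ be a
large constant, to be fixed below. Let $\chi\in C_0^\infty(\R)$ be real and
equal to $1$ in a neighborhood of $\{\sigma^2\le E_2-\min V\}$. We put
\begin{equation*}
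  H:=\Op\Big(\sigma^2+V+\chi(\sigma)\sum_{j=1}^{r-1}\hbar^jk_j\Big),
  \qquad \Pi:=\mathbf 1(H\le E_2).
\end{equation*}

\emph{Step 1: an approximate intertwining operator.} By the functional
calculus, $\|p^j\Pi\|\le C_j$ for all $j$. Moreover, $\ran\Pi$ is
microlocalized, up to $\cO(\hbar^\infty)$, in the interior of the set where
$\chi=1$. For $\psi\in\ran\Pi$ we define
\begin{equation*}
  \cU\psi:=\zeta\,h^{-1/4}e^{i\phi/h}
  \Big(f\psi+\sum_{j=1}^{r+1}\eps^jU_j\psi\Big)(s,h^{-1/2}t).
\end{equation*}
This function belongs to the domain of $P_h$. On the support of $\zeta$ the
remainders in the expansion of $L$ have coefficients of polynomial growth in
$\tau$, while the coefficients of the $U_j$ are Schwartz functions. Hence
\eqref{eq:formal} holds up to $\cO(\eps^{r+2})$ on $\ran\Pi$. The cut-offs
$\zeta$ and $\chi$ produce errors $\cO(\hbar^\infty)$. After division by
$\cC_1\eps^2$ we obtain
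\begin{equation}\label{eq:intertwine}
  \|(\cA\,\cU-\cU H)\Pi\|\le C\hbar^r,\qquad
  \|\cU\psi\|=(1+\cO(\hbar))\|\psi\|.
\end{equation}

We claim that $E_2$ can be chosen so that, for small $h$,
\begin{equation}\label{eq:injective}
  \|(\cU\Pi)^*u\|\ge\tfrac12\|u\|,\qquad u\in\ran\mathbf 1(\cA\le E_1).
\end{equation}
Let $u$ and $\psi$ be as in Lemma~\ref{local}. Then
$(\cU\Pi)^*u=\Pi\psi+\cO(\hbar)$. Fix $m$ so that
$\|\mathbf 1(|p|>m)\psi\|\le1/8$. For small $h$ we have
$\min V-1\le H\le p^2+\max V+1$, and therefore
\begin{equation*}
  \|(1-\Pi)\mathbf 1(|p|\le m)\psi\|^2
  \le\frac{m^2+\max V-\min V+2}{E_2-\min V+1}\,\|\psi\|^2.
\end{equation*}
For large $E_2$ this gives $\|(1-\Pi)\psi\|\le1/4$, and \eqref{eq:injective}
follows.

\emph{Step 2: comparison with $H$.} Let $\Pi_1$ be a spectral projection of
$\cA$, and let $\Pi_2\le\Pi$ be one of $H$. Suppose that they belong to two
intervals at distance $d>0$. Then
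\begin{equation}\label{eq:dk}
  \|\Pi_1\cU\Pi_2\|\le C\hbar^r/d.
\end{equation}
This is the estimate of Davis and Kahan \cite{DaKa}. Indeed, if the interval
of $\Pi_1$ lies to the right of the other one, then
\begin{equation*}
  \Pi_1\cU\Pi_2=\int_0^\infty
  e^{-y\cA}\,\Pi_1(\cA\,\cU-\cU H)\Pi_2\,e^{yH}\,dy,
\end{equation*}
and in the other case one reverses the signs.

Take $d=4C\hbar^r$. If $N(E-d,H)>\cN_h(E)$, then there is a non-zero
$\psi\in\ran\mathbf 1(H<E-d)$ with $\cU\psi\in\ran\mathbf 1(\cA\ge E)$. By
\eqref{eq:dk} we get $\|\cU\psi\|\le\|\psi\|/4$, which contradicts
\eqref{eq:intertwine}. If $\cN_h(E)>N(E+d,H)$, then there is a non-zero
$u\in\ran\mathbf 1(\cA<E)$ with
$(\cU\Pi)^*u\in\ran\mathbf 1(E+d\le H\le E_2)$. Now \eqref{eq:dk}
contradicts \eqref{eq:injective}. Thus
\begin{equation}\label{eq:compare}
  N(E-d,H)\le\cN_h(E)\le N(E+d,H).
\end{equation}

\emph{Step 3: comparison with $H_E$.} We solve \eqref{eq:division} once more
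for $\rho_1,\ldots,\rho_{r-1}$, with the same right side, but with $k$
replaced by the symbol of $H$. At each step we have to divide by $F$ a known
symbol which is $\cO(1+\sigma^2)$ together with its derivatives. In the
interior of $\{\chi=1\}$ the quotient is the polynomial found before.
Elsewhere $F\ge c(1+\sigma^2)$. So the new $\rho_j$ are real, smooth, and
bounded with all their derivatives.

The operator $G:=\Op(1+\sum_{j=1}^{r-1}\hbar^j\rho_j)$ is self-adjoint. For
small $h$ it is invertible on $L_2$ and on the form domain of $H$. In the
sense of forms,
\begin{equation*}
  \pm\big(G(H-E)G-(H_E-E)\big)\le C\hbar^r(1+p^2).
\end{equation*}
The forms of $G(H-E)G$ and $H-E$ have the same number of negative
directions. Since $p^2\le2H_E+C$, the variational principle gives
\begin{equation*}
  N(E-C\hbar^r,H_E)\le N(E,H)\le N(E+C\hbar^r,H_E).
\end{equation*}
We apply this at $E\pm d$ and combine it with \eqref{eq:compare}. Because of
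\begin{equation}\label{eq:lipschitz}
  \pm(H_E-H_{E'})\le C\hbar|E-E'|(1+p^2),
\end{equation}
replacing $H_{E\pm d}$ by $H_E$ moves the relevant eigenvalues by
$\cO(\hbar^{r+1})$ only. This proves \eqref{eq:hill}. \qed

\subsection{Proof of Theorem \ref{main3}}

We use the Bohr--Sommerfeld rule in the following form. Let $I$ be a well of
a smooth potential $V$ at level $E$, with non-critical endpoints. Consider
$-\hbar^2\partial_s^2+V$ on a slightly larger interval, with Dirichlet
conditions. Its eigenvalues $z$ near $E$ are the solutions of
\begin{equation}\label{eq:bs}
  S_I(z)-\frac{\hbar^2}{12}\frac d{dz}\int_I\frac{V''\,ds}{(z-V)^{1/2}}
  +\cO(\hbar^3)=2\pi\hbar\Big(n+\frac12\Big),
\end{equation}
uniformly under small smooth changes of $V$. Here $n$ is the number of zeros
of the eigenfunction, and hence the number of eigenvalues below $z$. See
\cite{CV1,CV2} for the expansion and \cite{Fe} for the classical WKB theory.
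An integration by parts shows that $J_I(z)=\int_IV''(z-V)^{1/2}ds$. So the
second term in \eqref{eq:bs} equals $-\hbar^2J_I''(z)/6$.

We apply Proposition~\ref{hill} with $r=3$. Let $E$ vary in a compact
interval of regular values below $\max V$. By Agmon estimates \cite{HeSj},
the eigenvalues of $H_E$ up to a level slightly above $E$ agree, up to
exponentially small errors, with those of the direct sum of the Dirichlet
problems on neighborhoods of the wells. On each of these intervals $\theta$
and $g$ can be gauged away. The remaining potential is
$V+\hbar^2W_0(V,E)+\cO(\hbar^3)$. Its action at the level
$E+\cO(\hbar^3)$ is
\begin{equation*}
  S_I(E)-\hbar^2\int_IW_0(V,E)(E-V)^{-1/2}\,ds+\cO(\hbar^3).
\end{equation*}
Thus \eqref{eq:count} follows from \eqref{eq:hill} and \eqref{eq:bs}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main1}}\label{sec:inverse}

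In Subsections \ref{sec:separate}--\ref{sec:conclusion} we assume
\eqref{eq:iso}. It implies that, for all $E,x\in\R$, all $\eta>0$ and
sufficiently small $h$,
\begin{equation}\label{eq:interlace}
  \tilde\cN_h(E+(x-\eta)\hbar^2)\le\cN_h(E+x\hbar^2)
  \le\tilde\cN_h(E+(x+\eta)\hbar^2).
\end{equation}
We shall use Abel's theorem several times. It says that a finite signed
measure on a bounded interval is determined by its convolution with
$E_+^{1/2}$, or with $E_+^{-1/2}$. (A further convolution with $E_+^{-1/2}$
produces a primitive.)

\subsection{Separation of the wells}\label{sec:separate}

\begin{lemma}\label{distribution}
The functions $V$ and $\tilde V$ are equimeasurable and have the same
critical values. In particular, $\cL=\tilde\cL$ and $\max V=\max\tilde V$.
\end{lemma}

\begin{proof}
By \eqref{eq:frank} and \eqref{eq:interlace}, the integrals of
$(E-V)_+^{1/2}$ and $(E-\tilde V)_+^{1/2}$ agree for all $E$. So $V$ and
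$\tilde V$ are equimeasurable. The measure of $\{|V-E|<\eta\}$ is
$\cO(\eta)$ as $\eta\to0$ if $E$ is a regular value, and it is at least
$c\eta^{1/2}$ if $E$ is a critical value.
\end{proof}

\begin{lemma}\label{separate}
For every regular value $E<\max V$, the pairs $(S_I(E),R_I(E))$ of the wells
of $V$ coincide with those of the wells of $\tilde V$, counted with
multiplicities.
\end{lemma}

\begin{proof}
Fix $E$ and put $x_I:=-R_I(E)/T_I(E)$. By Theorem~\ref{main3}, for fixed $x$,
\begin{equation*}
  \cN_h(E+x\hbar^2)=\sum_I\left\lfloor\frac{S_I}{2\pi\hbar}+\frac12
  +\frac{\hbar T_I}{2\pi}(x-x_I)+\cO(\hbar^2)\right\rfloor,
\end{equation*}
and likewise for $\tilde\Omega$. Let $S$ be one of the finitely many actions
which occur for $V$ or $\tilde V$, and put $r_I:=S_I/S$. For
$\hbar=S/((2n+1)\pi)$ we have
\begin{equation*}
  \frac{S_I}{2\pi\hbar}+\frac12=nr_I+\frac{r_I+1}2.
\end{equation*}
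By Dirichlet's approximation theorem we can let $n\to\infty$ in such a way
that $\dist(nr_I,\Z)\to0$ for all wells of both domains. If $r_I$ is an odd
integer, then the displayed number is an integer. Otherwise it stays away
from $\Z$.

Let $x<y$ be different from all the $x_I$ of both domains. Along our
sequence we then have, eventually,
\begin{equation*}
  \cN_h(E+y\hbar^2)-\cN_h(E+x\hbar^2)
  =\sharp\{I:\ r_I\text{ is an odd integer},\ x<x_I<y\}.
\end{equation*}
For small $\eta$ the two outer terms in \eqref{eq:interlace} are eventually
equal. Hence the right side is the same for both domains. We start with the
largest $S$ and proceed downwards. This shows that the pairs $(S_I,x_I)$ of
the two domains coincide, with multiplicities.

Now let $E$ vary in an interval of regular values. It is covered by finitely
many closed sets, on each of which a fixed bijection between the wells
preserves $(S_I,x_I)$. In the interior of such a set the bijection also
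preserves $T_I=S_I'$, and therefore $R_I$. The union of these interiors is
dense, so the assertion follows by continuity.
\end{proof}

\subsection{Reconstruction of the curvature}

Suppose that $V$ has finitely many critical points. Let $E_0<\max V$, and
let $K$ be a component of $\{V\le E_0\}$. For $E>E_0$ close to $E_0$ we
write $S_K(E)$, $R_K(E)$ and $J_K(E)$ for the quantities of the well at
level $E$ which contains $K$. We regard $V$ as a periodic function on $\R$
and consider the following conditions.
\begin{enumerate}
\item[(H1)] $V'$ does not vanish to infinite order at any point.
\item[(H2)] If $V(s_1+\cdot)$ and $V(s_2\pm\cdot)$ have the same Taylor
series at $0$, then these two functions are identical.
\item[(H3)] Let $E_0<\max V$, and let $K$, $K'$ be components of
$\{V\le E_0\}$. Then the function $|S_K-S_{K'}|+|R_K-R_{K'}|$ either
vanishes for all $E>E_0$ close to $E_0$, or is at least $(E-E_0)^m$ for some
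$m$ and all such $E$.
\end{enumerate}

\begin{proposition}\label{reconstruct}
If $V$ satisfies \emph{(H1)--(H3)}, then $\tilde V=V(s_0\pm\cdot)$ for some
$s_0$ and some choice of the sign.
\end{proposition}

\begin{proof}
We call the functions $V(s_0\pm\cdot)$ \emph{copies} of $V$. We call a point
\emph{good} if $\tilde V$ agrees with a copy of $V$ in a neighborhood of it.
Condition (H2) has two consequences. First, if $\tilde V$ agrees with a copy
on the left of a point and with a copy on the right, then the point is good.
Second, on an interval of good points $\tilde V$ agrees with a single copy.
So it suffices to show that all points are good.

Suppose that this is false. Let $E_0$ be the minimum of $\tilde V$ on the
compact set of points which are not good. We shall show that all points of
$\{\tilde V=E_0\}$ are good, which is a contradiction.

\emph{Step 1: the set $\{\tilde V\le E_0\}$.} On each component of
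$\{\tilde V<E_0\}$ the function $\tilde V$ agrees with a copy of $V$. So
this component has the length of a component of $\{V<E_0\}$. By (H1) these
lengths are bounded from below, and hence there are only finitely many
components. The set $\{\tilde V=E_0\}$ has measure zero by
Lemma~\ref{distribution}. Therefore each interior point of
$\{\tilde V\le E_0\}$ at level $E_0$ is an endpoint of a component of
$\{\tilde V<E_0\}$ from both sides, and so it is good. If $E_0=\max V$, we
are done.

Let $E_0<\max V$, and choose $\delta>0$ such that $(E_0,E_0+\delta)$
contains no critical value. Below we decrease $\delta$ whenever necessary.
Each well of $\tilde V$ at a level in this interval contains exactly one
component of $\{\tilde V\le E_0\}$. On the two remaining intervals of the
well, which we call the flanks, $\tilde V'$ does not vanish. The same holds
for $V$. Let $\tilde K$ be a component of $\{\tilde V\le E_0\}$. It remains
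to show that its endpoints are good.

If $\tilde K$ is not a point, then its interior is good. After a translation
and possibly a reflection, $\tilde V=V$ on $\tilde K$. The two functions
have the same Taylor series at the endpoints of $\tilde K$, and these series
are non-constant by (H1). Hence $V>E_0$ just outside $\tilde K$, and
$K:=\tilde K$ is a component of $\{V\le E_0\}$.

If $\tilde K$ is a point, we choose $K$ as follows. By (H3), any two of the
curves $E\mapsto(S_K(E),R_K(E))$ either are identical on $(E_0,E_0+\delta)$
or differ at every $E$ in this interval. By Lemma~\ref{separate} and
continuity, $(\tilde S_{\tilde K},\tilde R_{\tilde K})$ is one of these
curves. We let $K$ be a corresponding component. Since
$\tilde S_{\tilde K}(E)\to0$ as $E\to E_0$, this $K$ is a point as well.

\emph{Step 2: matching the wells.} For $c\in(E_0,E_0+\delta)$ let
$\ell_\pm(c)$ be the value of $|V'|$ at level $c$ on the right and the left
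flank of $K$. Define $\tilde\ell_\pm(c)$ similarly, and put
\begin{equation*}
  \varphi_1:=\frac1{\tilde\ell_+}+\frac1{\tilde\ell_-}
  -\frac1{\ell_+}-\frac1{\ell_-},\qquad
  \varphi_2:=\tilde\ell_++\tilde\ell_--\ell_+-\ell_-.
\end{equation*}
The function $\varphi_1$ is integrable and $\varphi_2$ is bounded. In the
integrals defining $S$, $J$ and $R$ the contributions of $K$ and $\tilde K$
cancel. Therefore
\begin{align}
  \tilde S_{\tilde K}-S_K
  &=2\int_{E_0}^E\varphi_1(c)(E-c)^{1/2}\,dc,\label{eq:dS}\\
  \tilde J_{\tilde K}-J_K
  &=\frac12\int_{E_0}^E\varphi_2(c)(E-c)^{-1/2}\,dc,\label{eq:dJ}\\
  \tilde R_{\tilde K}-R_K
  &=-\frac16(\tilde J_{\tilde K}-J_K)''
  -\int_{E_0}^E\frac{W_0(c,E)\varphi_1(c)}{(E-c)^{1/2}}\,dc.\label{eq:dR}
\end{align}
We claim that
\begin{equation}\label{eq:match}
  \tilde S_{\tilde K}=S_K,\qquad \tilde R_{\tilde K}=R_K
  \qquad\text{on }(E_0,E_0+\delta).
\end{equation}
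If $\tilde K$ is a point, this holds by the choice of $K$.

Otherwise, suppose that $V-E_0$ vanishes to order $j$ at an endpoint of $K$.
The inverse functions of $V$ and $\tilde V$ on the adjacent flank are smooth
functions of $(c-E_0)^{1/j}$ with the same Taylor series. Hence $\varphi_1$
and $\varphi_2$ vanish to infinite order at $E_0$, together with all their
derivatives. So the left sides of \eqref{eq:dS} and \eqref{eq:dR} are
$\cO((E-E_0)^\infty)$. By Lemma~\ref{separate}, for each $E$ the pair
$(\tilde S_{\tilde K},\tilde R_{\tilde K})(E)$ equals $(S_{K'},R_{K'})(E)$
for some $K'$. For $E$ close to $E_0$ this excludes the second alternative
in (H3) for $K$ and $K'$, and \eqref{eq:match} follows.

\emph{Step 3: the slopes.} By \eqref{eq:dS}, \eqref{eq:match} and Abel's
theorem, $\varphi_1=0$. Then \eqref{eq:dR} shows that
$\tilde J_{\tilde K}-J_K$ is affine. By \eqref{eq:dJ} it tends to zero at
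$E_0$. Another application of Abel's theorem gives
\begin{equation*}
  \varphi_2(c)=\beta\,(c-E_0)^{1/2}
\end{equation*}
with a constant $\beta$. If $K$ is not a point, then $\beta=0$, because
$\varphi_2$ vanishes to infinite order.

If $K$ is a point, we note that the derivative of $\ell_\pm^2$ with respect
to $c$ is the value of $2V''$ on the flank. Hence
\begin{equation*}
  (c-E_0)^{-1/2}\ell_\pm(c)\to(2V''(K))^{1/2}\qquad\text{as }c\to E_0,
\end{equation*}
and likewise for $\tilde V$. The identity $\varphi_1=0$ says that the
harmonic means of $\ell_\pm$ and of $\tilde\ell_\pm$ coincide. So the two
limits are equal, also if one of them is zero. Thus $\beta=0$ in this case
too.

Since $\varphi_1=\varphi_2=0$, the numbers $\ell_\pm(c)$ have the same sum
and the same product as $\tilde\ell_\pm(c)$. Therefore
\begin{equation}\label{eq:unordered}
  \{\tilde\ell_+(c),\tilde\ell_-(c)\}=\{\ell_+(c),\ell_-(c)\},
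  \qquad E_0<c<E_0+\delta.
\end{equation}

\emph{Step 4: conclusion.} Write $K=[s_-,s_+]$, and define $x_\pm(c)>0$ by
$V(s_\pm\pm x_\pm(c))=c$ on the flanks. Then $x_\pm'=1/\ell_\pm$. By (H1),
$x_+-x_-$ is a smooth function of $(c-E_0)^{1/j}$ for a suitable $j$, and it
vanishes at $E_0$.

Suppose that $\ell_+=\ell_-$ along a sequence tending to $E_0$. Then
$x_+-x_-$ vanishes to infinite order, so that $V(s_++\cdot)$ and
$V(s_--\cdot)$ have the same Taylor series. By (H2) it follows that
$\ell_+\equiv\ell_-$. Hence $\ell_+-\ell_-$ either vanishes identically or
has no zero in $(E_0,E_0+\delta)$.

In both cases \eqref{eq:unordered} and continuity show that each of the
functions $\tilde\ell_\pm$ coincides with one of the functions $\ell_\pm$ on
the whole interval. By integration, $\tilde V$ agrees with a copy of $V$ on
each flank of $\tilde K$. So $\tilde V$ agrees with copies of $V$ on both
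sides of each endpoint of $\tilde K$, and these endpoints are good.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sec:conclusion}

A curve is determined up to congruence by its length and its curvature. If
$V$ is constant, the theorem therefore follows from
Lemma~\ref{distribution}. Otherwise it follows from that lemma and
Proposition~\ref{reconstruct}, once (H1)--(H3) have been verified.

Let $\partial\Omega$ be \emph{real-analytic}. Then (H1) and (H2) are clear.
For (H3) we use the theorem of Comte, Lion and Rolin \cite{CLR} on volumes
in subanalytic families. It implies that the integral over $s$ of a bounded,
compactly supported, subanalytic function of $(E,s)$ is a polynomial in
subanalytic functions of $E$ and their logarithms. Subanalytic functions of
one variable have convergent Puiseux expansions. So for small
$\eta=E-E_0>0$ such an integral is a finite sum
\begin{equation}\label{eq:nilsson}
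  \sum_l G_l(\eta^{1/j})(\log\eta)^l,
\end{equation}
with $G_l$ meromorphic near $0$.

This applies to the integrals of $V^i(E-V)^{1/2}$ and $V''(E-V)^{1/2}$ over
the well containing $K$. By \eqref{eq:R}, the functions $S_K$ and $R_K$ are
obtained from these integrals by differentiation, addition and
multiplication by polynomials in $E$. These operations preserve the form
\eqref{eq:nilsson}. A function of this form either vanishes identically or
is asymptotic to $c\,\eta^\alpha(\log\eta)^l$ with $c\neq0$. This proves
(H3).

Now let $\partial\Omega$ be \emph{generic}. Then (H1) follows from (G1). In
the situation of (H2), condition (G2) gives $s_1=s_2$ modulo $\cL$. The
minus sign would then imply $V'(s_1)=V'''(s_1)=0$, contrary to (G1). This
proves (H2).

For (H3), let $K\ne K'$. By (G1) we may assume that $K'$ contains no
critical point of level $E_0$. Then $S_{K'}$ is smooth and positive up to
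$E_0$. If the same holds for $K$, then $|S_K-S_{K'}|\ge c(E-E_0)$ by (G3).
If $K$ is a point, then $S_K\to0$. If $K$ contains a local maximum of level
$E_0$, then $S_K'\to\infty$. So in all cases the second alternative of (H3)
holds with $m=2$. \qed

\subsection{Generic boundaries}\label{sec:generic}

\begin{proposition}
The curves satisfying \emph{(G1)--(G3)} form a residual subset of the space
of $C^\infty$ embeddings $\R/\Z\to\R^2$.
\end{proposition}

\begin{proof}
The map from the $5$-jet of an embedding to
$(\kappa,\kappa',\kappa'',\kappa''')$ is a submersion. A violation of (G1)
or (G2) imposes two independent conditions at one point, or three
independent conditions at two different points. By the multijet
transversality theorem \cite[Chapter II]{GoGu}, this does not occur on a
residual set.

We turn to (G3). Fix two disjoint closed arcs $Z$, $Z'$ of $\R/\Z$ and a
compact interval $\Delta\subset\R$, all with rational endpoints. Consider
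the open set of embeddings with the following property for every
$E\in\Delta$: on each of the two arcs, $V>E$ at the endpoints, and $V=E$ at
exactly two points, which are non-critical. Let $I\subset Z$ and
$I'\subset Z'$ be the resulting wells. The embeddings for which
$(S_I,T_I)=(S_{I'},T_{I'})$ at some $E\in\Delta$ form a relatively closed
subset. It suffices to show that this subset has empty interior, since
countably many such sets contain all violations of (G3).

Under a normal displacement $\varphi\nu$ with $\varphi\in C_0^\infty(I)$,
the first variation of $\int_I\Psi(\kappa)\,ds$ is
\begin{equation*}
  \int_I\big(\partial_s^2(\Psi'(\kappa))+\kappa^2\Psi'(\kappa)
  -\kappa\Psi(\kappa)\big)\varphi\,ds.
\end{equation*}
For $S_I$ and $T_I$ the factor in front of $\varphi$ blows up at the ends of
$I$ like $(E+\kappa)^{-5/2}$ and $(E+\kappa)^{-7/2}$, respectively. So the
two variations are linearly independent. These displacements do not affect
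$I'$.

By the compactness of $\Delta$, any given embedding therefore lies in a
family with finitely many parameters $y\in\R^n$ for which
\begin{equation*}
  (y,E)\mapsto(S_I-S_{I'},T_I-T_{I'})
\end{equation*}
is a submersion near $\{0\}\times\Delta$. Its zero set has dimension $n-1$,
and so its projection to $\R^n$ has measure zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main2}}\label{sec:example}

\subsection{The two domains}

Let $w$ be a word in two letters, and let $\overleftarrow w$ be the same
word read backwards. Then
\begin{equation}\label{eq:trace}
  \tr w(M_1,M_2)=\tr\overleftarrow w(M_1,M_2),\qquad M_1,M_2\in SL_2(\C).
\end{equation}
Indeed, $\tr w(M_1,M_2)$ is a polynomial in $\tr M_1$, $\tr M_2$ and
$\tr M_1M_2$; see \cite{Ho}. These three numbers do not change if both
matrices are transposed, and transposition reverses the word.

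Let $l:=\pi/6$. Choose $\varphi\in C_0^\infty(0,l)$ with integral zero which
is positive on $(l/4,l/2)$, negative on $(l/2,3l/4)$ and zero elsewhere. For
small $\eta>0$ we consider on $[0,l]$ the two functions
\begin{equation*}
  \mathsf a:=1+\eta\varphi,\qquad \mathsf b:=1+2\eta\varphi.
\end{equation*}
Let $\kappa$ and $\tilde\kappa$ be the $\pi$-periodic functions obtained by
concatenating them according to the words
\begin{equation*}
  w=\mathsf{aababb},\qquad \overleftarrow w=\mathsf{bbabaa}.
\end{equation*}
Both functions are smooth and positive and have integral $\pi$ over a
period. Hence they are the curvatures of two centrally symmetric, closed,
convex curves of length $2\pi$. Let $\Omega$ and $\tilde\Omega$ be their
interiors. They tend to the unit disk as $\eta\to0$.

The domains are not congruent. Indeed, an identity
$\tilde\kappa=\kappa(s_0-\cdot)$ is impossible, because a reflection
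reverses the order of the positive and the negative part of each bump. An
identity $\tilde\kappa=\kappa(s_0+\cdot)$ would make $\overleftarrow w$ a
cyclic permutation of $w$. But the only cyclic occurrence of $\mathsf{aa}$
is followed by $\mathsf{ba}$ in $w$ and by $\mathsf{bb}$ in
$\overleftarrow w$.

Since the flux through the domain enters \eqref{eq:p}, we also need the
following fact.

\begin{lemma}\label{area}
One has $|\Omega|=|\tilde\Omega|$.
\end{lemma}

\begin{proof}
For $z\in\C$ consider the system
\begin{equation*}
  Y'=\begin{pmatrix}i\kappa/2&z\\-z&-i\kappa/2\end{pmatrix}Y,\qquad Y(0)=1.
\end{equation*}
Its transfer matrices across $\mathsf a$ and $\mathsf b$ belong to
$SL_2(\C)$. By \eqref{eq:trace}, $\tr Y(\pi)$ is the same for both domains.
Put $\vartheta(s):=\int_0^s\kappa$, so that $\vartheta(\pi)=\pi$. Expanding
in powers of $z$ we find
\begin{equation*}
  \tr Y(\pi)=-2z^2\iint_{0<s'<s<\pi}\sin(\vartheta(s)-\vartheta(s'))\,ds'\,ds
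  +\cO(z^4).
\end{equation*}
The double integral equals
$\int_0^\pi\det(\gamma(s)-\gamma(0),\gamma'(s))\,ds$. This is twice the area
between half of the boundary and its chord, that is, $|\Omega|$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Fix $r\ge3$, and let $H_E$ and $\tilde H_E$ be the operators from
Proposition~\ref{hill}. After a gauge transformation, $H_E$ is the Hill
operator $-\hbar^2\partial_s^2+V+\hbar^2W$ with the Floquet multiplier
$e^{-i\alpha}$, where
\begin{equation*}
  \alpha=\hbar^{-1}\theta\cL+\int_0^{\cL}g\,ds.
\end{equation*}
Its eigenvalues, with their multiplicities, are the zeros of
$D(z)-2\cos\alpha$. Here $D(z)$ is the trace of the transfer matrix at
energy $z$ over $[0,\cL]$.

The functions $g$ and $W$ are universal local expressions in the curvature.
So their restrictions to one of the twelve arcs depend only on the letter of
that arc. By Lemma~\ref{area} and \eqref{eq:p} it follows that
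$\alpha=\tilde\alpha$. By \eqref{eq:trace}, applied to the word $w^2$, it
follows that $D=\tilde D$. Thus $H_E$ and $\tilde H_E$ have exactly the same
spectrum, for all $E$ and $h$.

Now \eqref{eq:hill} and \eqref{eq:lipschitz} give
\begin{equation*}
  \cN_h(E)\le N(E+C\hbar^r,H_E)=N(E+C\hbar^r,\tilde H_E)
  \le\tilde\cN_h(E+C'\hbar^r),
\end{equation*}
uniformly for $E$ in compact sets. The same holds with the two domains
interchanged. Moreover, by \eqref{eq:hill} both counting functions vanish at
$E=\min V-1$ for small $h$. Therefore
$d_h(\kappa_0)=\cO(h^{3/2}\hbar^r)$ for every $\kappa_0$. Since $r$ is
arbitrary, the theorem is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{FoHe2}

\bibitem[BHR]{BHR} V. Bonnaillie-No\"el, F. H\'erau, N. Raymond,
\emph{Purely magnetic tunneling effect in two dimensions}. Invent. Math.
\textbf{227} (2022), 745--793.

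\bibitem[CLR]{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature
log-analytique du volume des sous-analytiques}. Illinois J. Math.
\textbf{44} (2000), 884--888.

\bibitem[CV1]{CV1} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to
all orders}. Ann. Henri Poincar\'e \textbf{6} (2005), 925--936.

\bibitem[CV2]{CV2} Y. Colin de Verdi\`ere, \emph{A semi-classical inverse
problem II: reconstruction of the potential}. In: Geometric aspects of
analysis and mechanics, Progr. Math. \textbf{292}, Birkh\"auser, 2011,
97--119; arXiv:0802.1643.

\bibitem[DaKa]{DaKa} C. Davis, W. M. Kahan, \emph{The rotation of
eigenvectors by a perturbation. III}. SIAM J. Numer. Anal. \textbf{7}
(1970), 1--46.

\bibitem[DiSj]{DiSj} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics
in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem[FLRV]{FLRV} R. Fahs, L. Le Treust, N. Raymond, S. V\~u Ng\d{o}c,
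\emph{Boundary states of the Robin magnetic Laplacian}. arXiv:2308.16817.

\bibitem[Fe]{Fe} M. V. Fedoryuk, \emph{Asymptotic analysis. Linear ordinary
differential equations}. Springer, 1993.

\bibitem[FoHe1]{FoHe1} S. Fournais, B. Helffer, \emph{Accurate eigenvalue
asymptotics for the magnetic Neumann Laplacian}. Ann. Inst. Fourier
\textbf{56} (2006), 1--67.

\bibitem[FoHe2]{FoHe2} S. Fournais, B. Helffer, \emph{Spectral methods in
surface superconductivity}. Birkh\"auser, 2010.

\bibitem[Fr]{Fr} R. L. Frank, \emph{On the asymptotic number of edge states
for magnetic Schr\"odinger operators}. Proc. London Math. Soc. \textbf{95}
(2007), 1--19; arXiv:math-ph/0603046.

\bibitem[GoGu]{GoGu} M. Golubitsky, V. Guillemin, \emph{Stable mappings and
their singularities}. Springer, 1973.

\bibitem[GWW]{GWW} C. Gordon, D. Webb, S. Wolpert, \emph{Isospectral plane
domains and surfaces via Riemannian orbifolds}. Invent. Math. \textbf{110}
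(1992), 1--22.

\bibitem[GuHe]{GuHe} V. Guillemin, H. Hezari, \emph{A Fulling--Kuchment
theorem for the 1D harmonic oscillator}. arXiv:1109.0967.

\bibitem[GuWa]{GuWa} V. Guillemin, Z. Wang, \emph{Semiclassical spectral
invariants for Schr\"odinger operators}. arXiv:0905.0919.

\bibitem[Gu]{Gu} D. Gurarie, \emph{Semiclassical eigenvalues and shape
problems on surfaces of revolution}. J. Math. Phys. \textbf{36} (1995),
1934--1944.

\bibitem[HeMo]{HeMo} B. Helffer, A. Morame, \emph{Magnetic bottles in
connection with superconductivity}. J. Funct. Anal. \textbf{185} (2001),
604--680.

\bibitem[HeSj]{HeSj} B. Helffer, J. Sj\"ostrand, \emph{Multiple wells in the
semi-classical limit. I}. Comm. Partial Differential Equations \textbf{9}
(1984), 337--408.

\bibitem[HeZe]{HeZe} H. Hezari, S. Zelditch, \emph{One can hear the shape of
ellipses of small eccentricity}. Ann. of Math. \textbf{196} (2022),
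1083--1134.

\bibitem[Ho]{Ho} R. D. Horowitz, \emph{Characters of free groups represented
in the two-dimensional special linear group}. Comm. Pure Appl. Math.
\textbf{25} (1972), 635--649.

\bibitem[Ka]{Ka} M. Kac, \emph{Can one hear the shape of a drum?} Amer.
Math. Monthly \textbf{73} (1966), no. 4, part II, 1--23.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Inverse spectral problem for analytic
domains, II: $\Z_2$-symmetric domains}. Ann. of Math. \textbf{170} (2009),
205--269.

\end{thebibliography}

\end{document}
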